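\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\x}{\mathbf x}
\newcommand{\image}{\operatorname{image}}

\begin{document}
\title{A short proof of the dominance theorem for eigenvalues of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex tensor of order $m+1$ and dimension $n\geq 2$ has $nm^{n-1}$ eigenvalues. Ye and Hu proved that a generic multiset of this size is the spectrum of such a tensor exactly when $m=1$, $n=2$, or $(n,m)$ is one of $(3,2)$, $(4,2)$, $(3,3)$. Their proof uses an analysis of the minors of Sylvester matrices and three computer calculations. We give a short proof that needs neither a computer nor a formula for the resultant. Polynomial interpolation on the eigenvectors of one cyclic tensor settles all the solvable cases except $(4,2)$ and $(3,3)$. These two reduce to elementary facts about polynomials in one variable.
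\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Eigenvalues of tensors were introduced by Lim \cite{l05} and Qi \cite{q05}. Write $\mathbb T(\C^n,m+1)$ for the space of complex tensors of order $m+1$ and dimension $n$. We assume $m\geq1$ and $n\geq2$, since a tensor of dimension one is a scalar and is its own eigenvalue. Each tensor has
\[
N:=nm^{n-1}
\]
eigenvalues, counted as roots of its characteristic polynomial. Collecting them defines the \textit{eigenvalue map}
\[
\phi:\mathbb T(\C^n,m+1)\rightarrow\C^N/\mathfrak S(N),
\]
where the symmetric group $\mathfrak S(N)$ permutes the coordinates. The inverse eigenvalue problem asks which multisets lie in the image of $\phi$. It is generically solvable when $\phi$ is \textit{dominant}, that is, when the image contains a nonempty Zariski open set. Ye and Hu \cite{yh} determined all the pairs $(n,m)$ for which this happens.

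Their necessary condition is a comparison of dimensions. For sufficiency they show that the coefficients of the characteristic polynomial have a Jacobian matrix of full rank. When $n=2$, they do so by following one monomial through the principal minors of a Sylvester matrix and into a Jacobian determinant. In the three other cases with $m\geq2$, they evaluate Macaulay's formula by computer and find Jacobian matrices of ranks $12$, $27$ and $32$. We know of no other proof. In particular, the later study \cite{ggtv} of the fibres of $\phi$ takes the theorem from \cite{yh}.

We keep the comparison of dimensions and the use of a differential, but we differentiate the eigenvalues themselves. We start at the cyclic tensor, whose eigenvalue equations are $x_{i+1}^m=\lambda x_i^m$. This tensor, the count of its eigenvectors, and their first order perturbation by the implicit function theorem come from Friedland and Ottaviani \cite[Section~5]{fo14}, who used them to show that a generic tensor has $N$ distinct eigenvalues. We add two observations. First, the image of the differential is spanned by explicit monomial functions on the set of eigenvectors, so that one can read off whether it is surjective. Second, in the two cases where a few monomials are missing, they are supplied by a family of tensors whose eigenvalue equations can be solved by hand. This gives a new proof of the whole theorem.

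\begin{theorem}[Ye and Hu {\cite[Theorem~1.1]{yh}}]\label{thm:main}
Let $m\geq 1$ and $n\geq 2$. Then $\phi$ is dominant precisely when $(n-2)(m-1)\leq2$, that is, when
\[
m=1,\quad\text{or}\quad n=2,\quad\text{or}\quad (n,m)\in\{(3,2),(4,2),(3,3)\}.
\]
\end{theorem}

\begin{proof}
Put $\delta:=(n-2)(m-1)$. The cases $\delta\geq3$, $\delta\leq1$ and $\delta=2$ are Propositions~\ref{prop:necessary}, \ref{prop:general} and \ref{prop:exceptional}, respectively.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Eigenvalues of tensors}
Let $V$ be the space of $n$-tuples $F=(f_1,\dots,f_n)$ of forms of degree $m$ in $\x=(x_1,\dots,x_n)$. A tensor $(t_{ii_1\dots i_m})$ determines the tuple with $f_i=\sum t_{ii_1\dots i_m}x_{i_1}\cdots x_{i_m}$, and every element of $V$ is obtained in this way. The definitions below depend only on $F$, so we call the elements of $V$ tensors as well and regard $\phi$ as a map on $V$.

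An \textit{eigenpair} of $F$ consists of an \textit{eigenvalue} $\lambda\in\C$ and an \textit{eigenvector} $\x\neq\mathbf 0$ satisfying
\begin{equation}\label{eq:eigen}
F(\x)=\lambda\x^{[m]},\qquad\text{where }\x^{[m]}:=(x_1^m,\dots,x_n^m).
\end{equation}
The resultant $\operatorname{Res}$ is a homogeneous polynomial of degree $N$ on $V$. It takes the value $1$ at $\x^{[m]}$, and it vanishes exactly at the tuples with a common zero $\x\neq\mathbf 0$ \cite[Chapter~3, Theorems~2.3 and~3.1]{clo}. Hence the \textit{characteristic polynomial}
\[
\chi_F(\lambda):=\operatorname{Res}(\lambda\x^{[m]}-F)
\]
is monic of degree $N$, its coefficients are polynomials in $F$, and its roots are the eigenvalues of $F$. We use nothing else about it. By definition, $\phi(F)$ is the multiset of roots of $\chi_F$.

Let $\mathcal P_d$ be the affine space of monic polynomials of degree $d$ in $\lambda$. The elementary symmetric functions identify the variety $\C^N/\mathfrak S(N)$ with $\mathcal P_N$, and then $\phi$ is the polynomial map $F\mapsto\chi_F$.

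\subsection{Algebraic geometry}
We need the following standard consequence of Chevalley's theorem and generic smoothness.

\begin{proposition}[cf.\ {\cite[Lectures~3 and~14]{h92}}]\label{prop:jacobian}
For a polynomial map $f:\C^a\to\C^b$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $f$ is dominant;
\item the image of $f$ is Zariski dense;
\item the differential of $f$ is surjective at one point, and hence on a nonempty Zariski open set.
\end{enumerate}
In particular, dominance forces $a\geq b$, and a composite of dominant maps is dominant.
\end{proposition}

\subsection{Necessary conditions}
For a vector $\mathbf b=(b_2,\dots,b_n)$ of nonnegative integers, put $|\mathbf b|:=b_2+\dots+b_n$. The three cases of the proof come from comparing a box with a simplex:
\[
B:=\{\mathbf b: b_i\leq m-1\text{ for all }i\},\qquad D:=\{\mathbf b:|\mathbf b|\leq m\}.
\]
We have $N=n|B|$, and setting $x_1=1$ shows that $\dim V=n|D|$. The corner $\mathbf c:=(m-1,\dots,m-1)$ of the box satisfies $|\mathbf c|=m-1+\delta$, where $\delta=(n-2)(m-1)$. Therefore
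\begin{equation}\label{eq:box}
B\subseteq D\quad\text{if }\delta\leq1,\qquad\qquad B\setminus D=\{\mathbf c\}\quad\text{if }\delta=2.
\end{equation}

\begin{proposition}[Necessary condition]\label{prop:necessary}
If $\delta\geq3$, then $\phi$ is not dominant.
\end{proposition}

\begin{proof}
The set $D\setminus B$ consists of the $n-1$ vectors with one entry $m$ and all other entries $0$. The set $B\setminus D$ contains at least $n$ vectors, namely $\mathbf c$ and those obtained by lowering one entry of $\mathbf c$ by one. Thus $|D|<|B|$, which says that $\dim V<N$.
\end{proof}

\section{Tensors near the cyclic tensor}\label{sec:cyclic}

\subsection{Basics}
Following \cite{fo14}, consider the \textit{cyclic tensor}
\[
C:=(x_2^m,\dots,x_n^m,x_1^m).
\]
Its eigenvalue equations are $x_{i+1}^m=\lambda x_i^m$, with indices taken modulo $n$. If one coordinate of a solution vanishes, then all of them do. So every eigenvector can be \textit{normalized} by $x_1=1$, and the normalized eigenvectors form the set
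\[
E:=\{e\in\C^n: e_1=1\text{ and }e^{[m]}=(1,\omega,\dots,\omega^{n-1})\text{ for some }\omega\text{ with }\omega^n=1\}.
\]
It has $nm^{n-1}=N$ elements. The eigenvalue belonging to $e$ is $\omega=e_2^m$. We write $\C^E$ for the space of functions on $E$, and we regard $\omega,e_2,\dots,e_n$ as elements of this space.

\begin{lemma}\label{lem:local}
There are a Euclidean open neighborhood $U$ of $C$ in $V$ and a holomorphic map $\Lambda=(\lambda_e)_{e\in E}:U\to\C^E$ with the following properties.
\begin{enumerate}[\rm(a)]
\item The set of eigenvalues of $F\in U$ is $\{\lambda_e(F):e\in E\}$.
\item The derivative of $\lambda_e$ at $C$ in the direction $G=(g_1,\dots,g_n)\in V$ is
\begin{equation}\label{eq:derivative}
(d_C\lambda_e)(G)=\frac1n\sum_{i=1}^n\omega^{1-i}g_i(e).
\end{equation}
\item Let $\gamma$ be a diagonal matrix with first entry $1$ and $\gamma^m=I$. If $F\in U$ satisfies $F(\gamma\x)=F(\x)$ for all $\x$, then $\lambda_{\gamma e}(F)=\lambda_e(F)$ for all $e\in E$.
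\end{enumerate}
\end{lemma}

\begin{proof}
With $x_1=1$, the system \eqref{eq:eigen} has $n$ equations in the $n$ unknowns $\lambda,x_2,\dots,x_n$. Linearize it at $(F,\lambda,\x)=(C,\omega,e)$, with increments $G$, $\dot\lambda$ and $\dot x_i=e_i\xi_i$, where $\xi_1=0$. After division by $e_i^m=\omega^{i-1}$, the $i$th equation becomes
\[
\dot\lambda=\omega^{1-i}g_i(e)+m\omega(\xi_{i+1}-\xi_i).
\]
Averaging over $i$ shows that $\dot\lambda$ equals the right side of \eqref{eq:derivative}. If $G=0$, then $\dot\lambda=0$, and so every $\xi_i$ equals $\xi_1=0$. Thus the Jacobian matrix with respect to the unknowns is invertible.

Take polydiscs $O_e$ of a common small radius around the points $(\omega,e)$. By the implicit function theorem, each $F$ near $C$ has exactly one normalized eigenpair in $O_e$, and this pair is holomorphic in $F$. Let $\lambda_e(F)$ be its eigenvalue. We have just verified (b). In the situation of (c), the map $(\lambda,\x)\mapsto(\lambda,\gamma\x)$ sends eigenpairs of $F$ to eigenpairs of $F$, and it sends $O_e$ to $O_{\gamma e}$. So (c) follows from uniqueness.

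For (a), suppose that a sequence $F_k\to C$ has eigenvalues $\mu_k$ different from all the $\lambda_e(F_k)$. Scale corresponding eigenvectors so that their largest coordinates have modulus one. Then \eqref{eq:eigen} bounds $\mu_k$, so a subsequence of these eigenpairs converges to an eigenpair of $C$. After normalization it eventually lies in some $O_e$, a contradiction. Hence (a) holds when $U$ is small enough.
\end{proof}

\begin{lemma}\label{lem:criterion}
If $d_F\Lambda$ is surjective for some $F\in U$, then $\phi$ is dominant.
\end{lemma}

\begin{proof}
The set $\Lambda(U)$ has nonempty interior, so it contains a nonempty Euclidean open set $\Omega$ of vectors with $N$ distinct coordinates. Since characteristic polynomials have degree $N$, Lemma~\ref{lem:local}(a) shows that each vector in $\Omega$ lists the full multiset of eigenvalues of a tensor. No nonzero symmetric polynomial vanishes on $\Omega$, so the image of $\phi$ is Zariski dense.
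\end{proof}

The case $n=2$ already shows how formula \eqref{eq:derivative} is used.

\begin{example}
For $n=2$ we have $E=\{(1,t):t^{2m}=1\}$ and $\omega=\omega^{-1}=t^m$. The right side of \eqref{eq:derivative} is
\[
\tfrac12\big(g_1(1,t)+t^mg_2(1,t)\big),
\]
which is an arbitrary polynomial in $t$ of degree at most $2m$. Its values at $2m$ distinct points can be prescribed. Hence $d_C\Lambda$ is surjective and $\phi$ is dominant.
\end{example}

\subsection{General cases}
Write $e^{\mathbf b}:=e_2^{b_2}\cdots e_n^{b_n}$.

\begin{lemma}\label{lem:span}
Consider the functions $\omega^ke^{\mathbf b}$ on $E$, where $0\leq k<n$. Those with $\mathbf b\in B$ span $\C^E$, and those with $\mathbf b\in D$ span the image of $d_C\Lambda$.
\end{lemma}

\begin{proof}
Every function on the finite set $E$ is a polynomial in $e_2,\dots,e_n$. The relations $e_i^m=\omega^{i-1}$ and $\omega^n=1$ reduce each monomial to some $\omega^ke^{\mathbf b}$ with $\mathbf b\in B$. For the second assertion, let one $g_i$ in \eqref{eq:derivative} be a monomial of degree $m$ and let the others be zero. These tuples form a basis of $V$, and $1-i$ runs through all residues modulo $n$.
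\end{proof}

\begin{proposition}\label{prop:general}
If $\delta\leq1$, that is, if $m=1$, $n=2$ or $(n,m)=(3,2)$, then $\phi$ is dominant.
\end{proposition}

\begin{proof}
Here $B\subseteq D$ by \eqref{eq:box}. So $d_C\Lambda$ is surjective by Lemma~\ref{lem:span}, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{The Exceptional Cases}\label{sec:exceptional}

In this section $\delta=2$, so $(n,m)$ is $(3,3)$ or $(4,2)$. The monomial functions missed by $d_C\Lambda$ are invariant under a symmetry $\gamma$ of $C$. We recover them by moving $C$ within a family of tensors having the same symmetry.

\subsection{An invariant family}
Let $\zeta$ be a primitive cube root of unity, and put
\[
\begin{array}{lll}
\gamma:=\operatorname{diag}(1,\zeta,\zeta^2),&\quad w(\x):=x_1x_2x_3&\quad\text{if }(n,m)=(3,3),\\[3pt]
\gamma:=\operatorname{diag}(1,1,-1,-1),&\quad w(\x):=x_1x_2+x_3x_4&\quad\text{if }(n,m)=(4,2).
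\end{array}
\]
The matrix $\gamma$ has order $m$, and the points of $E$ have no zero coordinate. So $E$ splits into $r:=N/m$ orbits, where $r=9$ in the first case and $r=16$ in the second. Let $L\subseteq\C^E$ be the $r$-dimensional space of functions that are constant on each orbit. Since $\gamma^m=I$ and $\det\gamma=1$, the functions $\omega^ke^{\mathbf c}=\omega^k(e_2\cdots e_n)^{m-1}$ belong to $L$. Hence \eqref{eq:box} and Lemma~\ref{lem:span} give
\begin{equation}\label{eq:transversal}
\image(d_C\Lambda)+L=\C^E.
\end{equation}

Let $W\subseteq V$ be the linear space of tensors
\[
F(\x)=A\x^{[m]}+w(\x)\mathbf h,\qquad A\in\C^{n\times n},\ \mathbf h\in\C^n,
\]
where vectors are read as columns. It contains $C$, and all its members satisfy $F(\gamma\x)=F(\x)$. By Lemma~\ref{lem:local}(c),
\begin{equation}\label{eq:invariant}
\Lambda(W\cap U)\subseteq L.
\end{equation}
To $F\in W$ we attach the polynomials
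\[
q(\lambda):=\det(\lambda I-A),\qquad \mathbf p(\lambda)=(p_1,\dots,p_n)^{\mathsf T}:=\operatorname{adj}(\lambda I-A)\,\mathbf h,
\]
where $\operatorname{adj}$ denotes the adjugate matrix. Then $q\in\mathcal P_n$, each $p_i$ has degree less than $n$, and
\begin{equation}\label{eq:realization}
\lambda\mathbf p=A\mathbf p+q\,\mathbf h.
\end{equation}
The next lemma is the classical realization of a transfer function in linear systems theory (cf.\ \cite{k80}).

\begin{lemma}\label{lem:realization}
Let $q\in\mathcal P_n$, and let $p_1,\dots,p_n$ be any basis of the polynomials of degree less than $n$. Then $(q,\mathbf p)$ is attached to some $F\in W$.
\end{lemma}

\begin{proof}
Division with remainder gives $\lambda p_i=h_iq+\sum_ja_{ij}p_j$ with constants $h_i$ and $a_{ij}$. These define $A$ and $\mathbf h$ with $(\lambda I-A)\mathbf p=q\,\mathbf h$. The matrix $A^{\mathsf T}$ represents multiplication by $\lambda$ on $\C[\lambda]/(q)$, so $\det(\lambda I-A)=q$. Multiplying the previous identity by the adjugate and cancelling $q$ gives $\mathbf p=\operatorname{adj}(\lambda I-A)\,\mathbf h$.
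\end{proof}

\subsection{Eigenvalues in the family}
For $F\in W$, define $\psi_F\in\mathcal P_r$ by
\begin{equation}\label{eq:psi}
\psi_F:=\begin{cases}
q^3-p_1p_2p_3&\text{if }(n,m)=(3,3),\\
(q^2+p_1p_2-p_3p_4)^2-4q^2p_1p_2&\text{if }(n,m)=(4,2).
\end{cases}
\end{equation}

\begin{lemma}\label{lem:roots}
If $p_1,\dots,p_n$ are linearly independent, then every root of $\psi_F$ is an eigenvalue of $F$.
\end{lemma}

\begin{proof}
Let $\psi_F(\mu)=0$, and choose $\x\in\C^n$ with $\x^{[m]}=\mathbf p(\mu)$. The constant $1$ is a linear combination of the $p_i$, so $\x\neq\mathbf 0$. In the two cases, $\psi_F(\mu)$ equals
\[
\prod_{j=0}^2\big(q(\mu)-\zeta^jx_1x_2x_3\big)\qquad\text{and}\qquad\prod_{\pm,\pm}\big(q(\mu)\pm x_1x_2\pm x_3x_4\big),
\]
respectively. One of the factors vanishes. After multiplying the $x_i$ by suitable $m$th roots of unity, we may therefore assume that $w(\x)=q(\mu)$. Now \eqref{eq:realization} at $\lambda=\mu$ reads $\mu\x^{[m]}=F(\x)$.
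\end{proof}

\begin{lemma}\label{lem:psi}
The polynomial map $\psi:W\to\mathcal P_r$, $F\mapsto\psi_F$, is dominant.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:realization}, the map $F\mapsto(q,\mathbf p)$ is dominant. So it suffices to show that \eqref{eq:psi} is dominant as a function of an arbitrary $q\in\mathcal P_n$ and arbitrary $p_i$ of degree less than $n$.

Let $(n,m)=(3,3)$ and $f\in\mathcal P_9$. Matching the coefficients of $\lambda^8$ and then of $\lambda^7$, we find a monic cubic $q$ with $\deg(q^3-f)\leq6$. Over $\C$, we can factor $q^3-f=p_1p_2p_3$ with $\deg p_i\leq2$. Thus every $f$ has the required form.

Let $(n,m)=(4,2)$. Factoring over $\C$ shows that $P:=p_1p_2$ and $R:=p_1p_2-p_3p_4$ can be any two polynomials of degree at most $6$. The differential of $(q,P,R)\mapsto(q^2+R)^2-4q^2P$ at the point $(\lambda^4,\lambda,1)$ is
\[
(\dot q,\dot P,\dot R)\longmapsto 4\lambda^4(\lambda^8-2\lambda+1)\,\dot q-4\lambda^8\dot P+2(\lambda^8+1)\dot R,
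\]
where $\deg\dot q\leq3$ and $\deg\dot P,\deg\dot R\leq6$. Varying $\dot P$ puts $\lambda^8,\dots,\lambda^{14}$ in its image. Varying $\dot R$ then adds $1,\dots,\lambda^6$. Next $\dot q=\lambda^2$ adds $\lambda^7$, and finally $\dot q=\lambda^3$ adds $\lambda^{15}$. So the differential is surjective, and Proposition~\ref{prop:jacobian} applies.
\end{proof}

\begin{proposition}\label{prop:exceptional}
If $(n,m)=(3,3)$ or $(4,2)$, then $\phi$ is dominant.
\end{proposition}

\begin{proof}
Condition \eqref{eq:transversal} is open, so after shrinking $U$ we have
\begin{equation}\label{eq:near}
\image(d_F\Lambda)+L=\C^E\quad\text{for all }F\in U.
\end{equation}
Let $W^\circ$ be the set of $F\in W$ such that the $p_i$ are linearly independent, $\psi_F$ has $r$ distinct roots, and $d_F\psi$ has rank $r$. Each of these conditions defines a nonempty Zariski open subset of $W$, by Lemmas~\ref{lem:realization} and~\ref{lem:psi} and Proposition~\ref{prop:jacobian}. Thus $W^\circ$ is open and dense in $W$ for the Euclidean topology. As $C\in W$, it meets $U$.

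Let $F\in W^\circ\cap U$. By Lemma~\ref{lem:local}(a) and \eqref{eq:invariant}, all eigenvalues of $F$ occur in a list of $r$ numbers $\lambda_e(F)$, one for each orbit in $E$. By Lemma~\ref{lem:roots}, this list contains the $r$ distinct roots of $\psi_F$. Hence
\[
\psi_F(\lambda)=\prod_{e\in E/\langle\gamma\rangle}\big(\lambda-\lambda_e(F)\big).
\]
So on $W^\circ\cap U$, the map $\psi$ is the composite of $\Lambda:W^\circ\cap U\to L$ with a polynomial map $L\to\mathcal P_r$. Since $d_F\psi$ has rank $r=\dim L$, the chain rule gives $(d_F\Lambda)(W)=L$. By \eqref{eq:near}, the map $d_F\Lambda:V\to\C^E$ is surjective, and Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\section{Final remarks}

Section~\ref{sec:cyclic} also bounds the dimension of the image of $\phi$ when $\phi$ is not dominant. The $N$ functions $\omega^ke^{\mathbf b}$ with $\mathbf b\in B$ span $\C^E$, so they are linearly independent. Hence $d_C\Lambda$ has rank at least $n|B\cap D|$, and $\Lambda(U)$ contains a complex manifold of that dimension. On the other hand, $\Lambda(U)$ lies in the constructible set of vectors whose coordinates are all roots of a single characteristic polynomial. Each polynomial accounts for only finitely many such vectors. Therefore, for all $m\geq1$ and $n\geq2$,
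\[
\dim\overline{\image(\phi)}\ \geq\ n|B\cap D|\ =\ n\binom{n+m-1}{m}-n(n-1).
\]
The lower bound in \cite[Proposition~5.1]{yh} is $2\lfloor n/2\rfloor m$. Galuppi, Gesmundo, Turatti and Venturello \cite{ggtv} show that the dimension is at most $n\binom{n+m-1}{m}-(n-1)$, and they conjecture equality whenever $\phi$ is not dominant. Our bound is within $(n-1)^2$ of this value for every $m$, but it does not settle their conjecture.

\begin{thebibliography}{9}

\bibitem{clo}
D.~Cox, J.~Little and D.~O'Shea, \textit{Using Algebraic Geometry}, 2nd ed., Graduate Texts in Mathematics 185, Springer, New York, 2005.

\bibitem{fo14}
S.~Friedland and G.~Ottaviani, The number of singular vector tuples and uniqueness of best rank-one approximation of tensors, \textit{Found. Comput. Math.} 14 (2014), 1209--1242; arXiv:1210.8316.

\bibitem{ggtv}
F.~Galuppi, F.~Gesmundo, E.~T.~Turatti and L.~Venturello, Characteristic polynomials and eigenvalues of tensors, arXiv:2308.10957.

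\bibitem{h92}
J.~Harris, \textit{Algebraic Geometry: A First Course}, Graduate Texts in Mathematics 133, Springer, New York, 1992.

\bibitem{k80}
T.~Kailath, \textit{Linear Systems}, Prentice-Hall, Englewood Cliffs, NJ, 1980.

\bibitem{l05}
L.-H.~Lim, Singular values and eigenvalues of tensors: a variational approach, in \textit{Proc. IEEE International Workshop on Computational Advances in Multi-Sensor Adaptive Processing}, 2005, 129--132.

\bibitem{q05}
L.~Qi, Eigenvalues of a real supersymmetric tensor, \textit{J. Symbolic Comput.} 40 (2005), 1302--1324.

\bibitem{yh}
K.~Ye and S.~Hu, Inverse eigenvalue problem for tensors, arXiv:1511.05057 (2015). Statement numbers refer to the arXiv version.

\end{thebibliography}
\end{document}
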